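\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\E{\mathsf{E}}
\newcommand\Var{\mathsf{Var}}
\newcommand\hw{\widehat w}
\newcommand\THR{\mathrm{THR}}
\newcommand\PRI{\mathrm{PRI}}
\newcommand\one{\mathbf 1}

\title{Near-optimal priority sampling for individual items and higher moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We want to keep a bounded sample from a stream of weighted items, so that sums
chosen afterwards can be estimated from it. Priority sampling, due to Duffield,
Lund and Thorup, does this with unbiased and uncorrelated estimates. Szegedy
proved their conjecture that with $k+1$ samples, its total variance is at most
that of independent threshold sampling with $k$ expected samples. This
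comparison is about second moments only, and it holds only after summing over
all items.

We remove both restrictions by giving each item a threshold of its own. For all
$k\ge1$ and $d\ge2$ we construct a reservoir scheme with $k+d-1$ samples. At all
times, the product of the estimates of any $d$ or fewer distinct items is
unbiased, and every item has every moment up to order $d$ bounded by that of
threshold sampling. The number $k+d-1$ is optimal for every $k$ and $d$. With a
buffer of expected size $O(k+d)$, a sample of the same size also bounds all
mixed moments of degree at most $d$, and hence the $d$th moment of every subset
sum estimate.

Finally, we return to priority sampling itself. With $k+d-1$ samples, the sum of
the $d$th moments of its estimates is at most that of any unbiased scheme with
$k$ samples. Again $d-1$ is optimal. Szegedy's theorem is the case $d=2$.
\end{abstract}

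\section{Introduction}
A summary of a data stream usually has to be built before anybody knows what it
will be asked. A router, for instance, can keep only a few of its flow records.
Later an analyst may want the number of bytes sent by one customer, or the
difference between the traffic into and out of a subnet. Sampling the records
independently gives estimates that are easy to understand, but it puts no hard
limit on the memory. We determine how many extra samples a scheme with a hard
limit needs to match the moments of independent sampling.

\subsection{Priority sampling and threshold sampling}
The items $i\in[n]=\{0,\dots,n-1\}$ have positive weights $w_i$. A scheme picks
a sample $S$ and estimates $\hw_i$, with $\hw_i=0$ for $i\notin S$. It is
\emph{unbiased} if $\E[\hw_i]=w_i$ for all $i$. Item $i$ has the
\emph{priority} $q_i=w_i/\alpha_i$, where the $\alpha_i$ are independent and
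uniform in $(0,1)$. We ignore ties involving priorities, as they have
probability zero.

Our benchmark is \emph{threshold sampling} \cite{DLT05} with an expected number
$k\ge1$ of samples, $k$ an integer. For $n>k$, define $\theta$, $b_i$ and $p_i$
by
\[
\sum_{i\in[n]}\min\{1,w_i/\theta\}=k,\qquad b_i=\max\{w_i,\theta\},\qquad
p_i=w_i/b_i .
\]
For $n\le k$ put $\theta=0$. The estimate $\hw_i^{\THR}$ is $b_i$ if $q_i>b_i$,
which has probability $p_i$, and $0$ otherwise. We call $i$ \emph{heavy} if
$w_i\ge\theta$, and \emph{light} otherwise. No unbiased scheme with $k$ expected
samples has a smaller total variance $\sum_i\Var[\hw_i]$ \cite{DLT07}.

\emph{Priority sampling} of size $m$ \cite{DLT07} keeps the $m$ highest
priorities. A sampled item gets the estimate $\hw_i^{\PRI}=\max\{w_i,\tau\}$,
where $\tau$ is the highest priority left out (or $0$ if there is none).
Duffield, Lund and Thorup proved the \emph{product formula}
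\begin{equation}\label{eq:prod}
\E\Big[\prod_{i\in I}\hw_i\Big]=\prod_{i\in I}w_i
\end{equation}
for $|I|\le m$. It contains unbiasedness and zero covariance. They conjectured,
and Szegedy \cite{Sze06} proved, that for $m=k+1$,
\begin{equation}\label{eq:sze}
\sum_i\Var[\hw_i^{\PRI}]\le\sum_i\Var[\hw_i^{\THR}].
\end{equation}
The summation is essential. For any $m<n$, priority sampling gives a heavy item
positive variance, whereas threshold sampling gives it none.

\subsection{Individual thresholds}
We keep the priorities, but let the threshold depend on the item. A scheme has
\emph{individual thresholds} if there are finite random numbers
$\tau_i\ge w_i$, with $\tau_i$ independent of $\alpha_i$, such that
$\hw_i=\tau_i$ when $q_i>\tau_i$, and $\hw_i=0$ otherwise. Priority sampling is
an example: take $\tau_i$ to be the larger of $w_i$ and the $m$th highest
priority of the other items.

Throughout the paper, $d\ge2$ is an integer, and
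\[
s=d-1,\qquad m=k+s .
\]
A \emph{reservoir scheme} reads the items one at a time, holds only its current
sample, and never recovers a discarded item.

\begin{theorem}\label{thm:main}
There is a reservoir scheme with $k+d-1$ samples such that, after every prefix
of the stream, \eqref{eq:prod} holds for all $|I|\le d$, and
\begin{equation}\label{eq:item}
\E[\hw_i^{\,\nu}]\le\E\big[(\hw_i^{\THR})^\nu\big]=w_ib_i^{\nu-1}
\qquad\text{for every item $i$ and every real $\nu\in[1,d]$.}
\end{equation}
For no $k$ and $d$ can this be guaranteed with fewer samples, even off-line.
\end{theorem}

For $d=2$, the theorem says that with one extra sample,
\begin{equation}\label{eq:signed}
\Var\Big[\sum_i x_i\hw_i\Big]\le\Var\Big[\sum_i x_i\hw_i^{\THR}\Big]
\qquad\text{for all }x\in\mathbb R^n .
\end{equation}
This covers all subsets, differences of subsets, and secondary variables. For
larger $d$, the moments of a subset sum estimate involve mixed moments. We bound
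these too, if we may keep a buffer from which the sample is extracted.

\begin{theorem}\label{thm:mixed}
There is a scheme with $k+d-1$ samples such that \eqref{eq:prod} holds for all
$|I|\le d$, and
\begin{equation}\label{eq:poly}
\E[\phi(\hw)]\le\E[\phi(\hw^{\THR})]
\end{equation}
for every polynomial $\phi$ of degree at most $d$ with non-negative
coefficients. It runs in one pass, and at any time its sample can be extracted
from a buffer of expected size at most $4k+2d$.
\end{theorem}

We will also show that among schemes with individual thresholds and a given
sample size, priority sampling is exactly optimal for every convex loss summed
over the items. The two new schemes then serve as tools for analyzing priority
sampling itself.

\begin{theorem}\label{thm:pri}
Consider priority sampling of size $k+d-1$.
\begin{enumerate}
\item[(a)] For every real $\nu\in[1,d]$, and every unbiased scheme $\hw$ with at
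most $k$ expected samples,
$\sum_i\E[(\hw_i^{\PRI})^\nu]\le\sum_i\E[|\hw_i|^\nu]$.
\item[(b)] It satisfies \eqref{eq:poly} for every symmetric polynomial $\phi$ of
degree at most $d$ with non-negative coefficients.
\end{enumerate}
For every $k$ and $d$, both statements are false for size $k+d-2$.
\end{theorem}

Part (b) applies, for example, to the $d$th power of the estimated total. For
$d=2$, either part gives \eqref{eq:sze}. We do not use Szegedy's theorem, so we
also obtain a new proof of it.

\subsection{Relation to earlier sampling schemes}
\paragraph{Priority sampling}
The scheme also appears in survey sampling, as sequential Poisson sampling
\cite{Ohl98}. Szegedy and Thorup \cite{ST07} extended \eqref{eq:sze} to the
average variance over subsets of a given size. Thorup \cite{Tho13} transferred
concentration bounds from threshold sampling to priority sampling. Daliri et
al.\ \cite{DFMSZ24} gave a short proof that $k+1$ samples yield
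$\Var[\hw_i^{\PRI}]\le w_i\sum_jw_j/k$, and noted that their method does not
recover \eqref{eq:sze}. Like them, we use unbiasedness of the estimates to
control the thresholds.

\paragraph{Order sampling and adaptive thresholds}
Cohen and Kaplan \cite{CK08} obtained unbiased, uncorrelated estimates for
arbitrary rank distributions by conditioning on the ranks of the other items.
Ting \cite{Ting22} developed a general framework of item-dependent thresholds,
including product formulas. Thus individual thresholds are not new. Our
contribution is to choose them so that they meet exact moment bounds. The scheme
of Theorem~\ref{thm:mixed} is Ros\'en's Pareto sampling \cite{Ros97} with the
estimator of \cite{CK08}. There, the new ingredient is an inequality for order
statistics.

\paragraph{Schemes with negative covariances}
Chao's procedure \cite{Cha82}, developed into VarOpt by Cohen et al.\
\cite{CDKLT11}, keeps exactly $k$ samples with the marginals of threshold
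sampling and no positive covariances. It satisfies \eqref{eq:item}, and for the
variance of a plain subset sum it is at least as good as threshold sampling.
However, it gives up the product formula, and its negative covariances increase
the variance of differences. We will see that it needs at least $4k/3$ samples
to achieve \eqref{eq:signed}. Our reservoir scheme borrows Chao's eviction
probabilities as its starting point. The optimality of the threshold marginals
for general convex losses is due to Barnes et al.\ \cite{Bar24}.

\subsection{Outline of the paper}
Section~\ref{sec:unbias} defines the reservoir scheme and proves the product
formula. Section~\ref{sec:thr} proves \eqref{eq:item}. Section~\ref{sec:mixed}
treats mixed moments, and Section~\ref{sec:pri} treats priority sampling. The
lower bounds come from simple inputs, analyzed in Section~\ref{sec:simple}.
Section~\ref{sec:stream} discusses time and space, and
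Section~\ref{sec:concl} states what remains open.

When $n\le m$, all our schemes keep every item with its exact weight, and the
claimed inequalities follow from Jensen's inequality.

\section{Unbiased estimation with individual thresholds}\label{sec:unbias}
The reservoir stores, for each $j\in S$, the weight, the priority, and a current
threshold $\tau_j\in[w_j,q_j)$. The estimate is $\hw_j=\tau_j$. The first $m$
items are stored with $\tau_j=w_j$. Thresholds only rise, and an item is evicted
when its threshold reaches its priority.

The variables $\log(q_j/w_j)$ are independent standard exponentials. We will use
the priority of an item only to notice whether its threshold has reached it. By
the \emph{history} we mean the thresholds and the evictions so far. Since
exponentials are memoryless, given the history, the variables
$\log(q_j/\tau_j)$, $j\in S$, are again independent standard exponentials.

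\subsection{Evicting one item}
To get from $m+1$ items down to $m$, we run a \emph{race} with rates $c_j\ge0$
determined by the history. At time $t$ of the race, item $j$ has threshold
$\tau_je^{c_jt}$. We stop at the first time $t^*$ at which a threshold reaches
its priority, evict that item, and keep the other thresholds as they are at time
$t^*$. The race multiplies $\hw_j$ by a factor $Y_j$, which is $0$ for the
evicted item and $e^{c_jt^*}$ for the others.

\begin{lemma}\label{lem:race}
Suppose that $C=\sum_jc_j\ge1$ and that $dc_j<1$ for all $j$. Given the history,
\[
\E\Big[\prod_{j\in I}Y_j\Big]=1\quad\text{for }|I|\le d,
\qquad\text{and}\qquad
\E[Y_j^d]\le1+\frac{sc_j}{1-dc_j}.
\]
\end{lemma}
\begin{proof}
The time $t^*$ is exponential with rate $C$. Independently of $t^*$, item $j$ is
evicted with probability $c_j/C$. With $c_I=\sum_{j\in I}c_j<1$, the first
expectation is $\frac{C-c_I}{C}\cdot\frac{C}{C-c_I}=1$. The second is
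$\frac{C-c_j}{C}\cdot\frac C{C-dc_j}=1+\frac{sc_j}{C-dc_j}$.
\end{proof}

\subsection{Processing a new item}
Suppose that we have seen $n\ge m$ items, and item $n$ arrives. Unprimed symbols
refer to the situation before the arrival, and primed symbols to the situation
after it. In particular, $0<\theta<\theta'$. We maintain the invariant that
$|S|=m$, and that every heavy item is in $S$ with $\tau_j=w_j$. Define
\[
p=p'_n,\qquad \rho=1-\theta/\theta',\qquad \rho_j=1-b_j/b'_j,\qquad
y_j=\hw_j/b_j .
\]
Then $p'_j=(1-\rho_j)p_j$. A light item has $\rho_j=\rho$. A heavy item has
$0\le\rho_j\le\rho$ and $y_j=p_j=1$.

The expected size of the threshold sample stays at $k$, so
\begin{equation}\label{eq:balance}
\sum_{j\in[n]}\rho_jp_j=p .
\end{equation}
If there are $h$ heavy items, the $p_j$ of the light items sum to $k-h$, while
$S$ contains $k-h+s$ light items. Hence
\begin{equation}\label{eq:slack}
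\sum_{j\in S}\rho_j=p+s\rho .
\end{equation}

\paragraph{A large arrival: $w_n\ge\theta$}
We add item $n$ with $\tau_n=w_n$, and treat it like an old heavy item, with
$b_n=w_n$, $y_n=p_n=1$ and $\rho_n=1-p\le\rho$. We run a race with the rates
\[
c_j=\frac{\rho_j}{1+s\rho}\qquad(j\in S\cup\{n\}).
\]
They sum to $1$ by \eqref{eq:slack}, and $dc_j<1$ because $\rho_j\le\rho<1$.

\paragraph{A small arrival: $w_n<\theta$}
Now $p<1-\rho$. Put
\[
z_j=p+(1-\rho-p)\,y_j,\qquad
\bar z=\frac{\sum_{j\in S}\rho_jz_j}{p+s\rho},\qquad a=\frac p{\bar z}.
\]
By \eqref{eq:slack}, $\bar z$ is a weighted average of numbers larger than $p$,
so $a<1$. We set $\tau_n=w_n/a$. If $q_n\le\tau_n$, we reject the new item and
change no estimate. Otherwise, which has probability $a$, we accept it and run a
race with the rates
\[
c_j=\frac{\rho_j}{az_j+d\rho}\quad(j\in S),\qquad c_n=\frac\rho{p+d\rho}.
\]
Clearly $dc_j<1$ for all these items. By Jensen's inequality,
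\[
\sum_{j\in S}c_j\ge\frac{p+s\rho}{a\bar z+d\rho}=\frac{p+s\rho}{p+d\rho}=1-c_n .
\]

Thus Lemma~\ref{lem:race} applies in both cases. An item that is heavy after the
arrival has $\rho_j=0$ and hence rate $0$, so the invariant is preserved. This
completes the definition of the scheme.

The role of $a$ is to provide feedback. When the stored thresholds happen to be
high, we accept fewer items, and so the thresholds rise more slowly.

\subsection{Products and covariance}
We prove \eqref{eq:prod} for $|I|\le d$ by induction on $n$. Condition on the
history before an arrival. By Lemma~\ref{lem:race}, a race does not change the
expectation of $\prod_{i\in I}\hw_i$, and a rejection changes no old estimate.
This settles the case $n\notin I$. If $n\in I$, the new item enters the race
either surely with estimate $w_n$, or with probability $a$ and estimate $w_n/a$.
Either way, the conditional expectation of the new product is
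$w_n\prod_{i\in I\setminus\{n\}}\hw_i$. This completes the induction.

In particular, the estimates are unbiased and uncorrelated. Hence
\eqref{eq:signed} will follow from \eqref{eq:item} with $\nu=2$. Also,
$\sum_{i\in S}x_i^2\,\hw_i(\hw_i-w_i)$ is an unbiased estimate of the left side
of \eqref{eq:signed}.

\section{Comparison with the fixed threshold scheme}\label{sec:thr}
We now prove \eqref{eq:item}. In terms of $y_j=\hw_j/b_j$, it reads
\begin{equation}\label{eq:inv}
\E[y_j^\nu]\le p_j\qquad(1\le\nu\le d).
\end{equation}
For $\nu=1$ we have equality by unbiasedness, and the left side is convex in
$\nu$. So it suffices to establish the case $\nu=d$. For $n=m$ it holds because
$y_j=p_j\le1$. We assume \eqref{eq:inv} before an arrival, and show that
$\E[(y'_j)^d]\le p'_j$.

We will use the first two terms of the binomial expansion of $((1-x)+x)^s$:
\begin{equation}\label{eq:binom}
(1-x)^s+sx(1-x)^{s-1}\le1\qquad(0\le x<1).
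\end{equation}

\subsection{Old items and large arrivals}
Let $j$ be an old item, or a large new item. Then $y'_j=(1-\rho_j)y_jY_j$, where
we put $Y_j=1$ if $j$ takes part in no race. By \eqref{eq:binom} with
$x=\rho_j$, it is enough to prove
\begin{equation}\label{eq:goal}
\E[y_j^dY_j^d]\le p_j\Big(1+\frac{s\rho_j}{1-\rho_j}\Big).
\end{equation}
For a large arrival,
\[
\frac{c_j}{1-dc_j}=\frac{\rho_j}{1+s\rho-d\rho_j}\le\frac{\rho_j}{1-\rho_j},
\]
so \eqref{eq:goal} follows from Lemma~\ref{lem:race} and \eqref{eq:inv}.

For a small arrival, the race takes place with probability $a$. For $j\in S$,
Lemma~\ref{lem:race} gives
\[
\E[Y_j^d\mid\text{history}]\le1+\frac{as\rho_j}{az_j+d(\rho-\rho_j)}
\le1+\frac{s\rho_j}{z_j+\rho-\rho_j}.
\]
If $j$ is heavy, then $y_j=p_j=1$, and the last denominator is $1-\rho_j$, as
required. If $j$ is light, the denominator is
$z_j=(1-\rho)(\beta+(1-\beta)y_j)$, where $\beta=p/(1-\rho)\in(0,1)$. By
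convexity of $x\mapsto1/x$,
\[
\frac{y_j^d}{z_j}\le\frac{\beta y_j^d+(1-\beta)y_j^{d-1}}{1-\rho}.
\]
This is also true for $j\notin S$, where $y_j=0$. Since $d-1\ge1$,
\eqref{eq:inv} bounds the expectation of the right side by $p_j/(1-\rho)$. This
proves \eqref{eq:goal}.

\subsection{A small new item}
Here $b'_n=w_n/p$, so an accepted item ends with $y'_n=(p/a)Y_n=\bar zY_n$.
Moreover $c_n/(1-dc_n)=\rho/p$. By Lemma~\ref{lem:race} and Jensen's inequality,
\[
\E[(y'_n)^d\mid\text{history}]\le a\bar z^{\,d}\,\frac{p+s\rho}p
=(p+s\rho)\,\bar z^{\,s}\le\sum_{j\in S}\rho_jz_j^s .
\]
An item outside $S$ has $z_j=p$. So by \eqref{eq:slack}, the last sum equals
\[
(p+s\rho)p^s+\sum_{j\in[n]}\rho_j(z_j^s-p^s).
\]
Each $z_j^s-p^s$ is a polynomial in $y_j$ of degree $s$, with non-negative
coefficients and no constant term. By \eqref{eq:inv}, its expectation is at most
$p_j$ times its value at $y_j=1$, which is $(1-\rho)^s-p^s$. Using
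\eqref{eq:balance}, then $p<1-\rho$, and then \eqref{eq:binom}, we get
\[
\E[(y'_n)^d]\le(p+s\rho)p^s+p\big((1-\rho)^s-p^s\big)
=p\big((1-\rho)^s+s\rho p^{s-1}\big)\le p .
\]
This completes the proof of \eqref{eq:item}, and of the upper bound in
Theorem~\ref{thm:main}.

\section{Mixed moments and subset sums}\label{sec:mixed}
We turn to Theorem~\ref{thm:mixed}. Assume $n>m$, and for now, that $\theta$ is
known. We raise all thresholds together, along the lines
\begin{equation}\label{eq:line}
\tau_j(t)=w_j+t\,(b_j-w_j),\qquad t\ge0 .
\end{equation}
At $t=1$ this is threshold sampling. We stop instead at the first time $T$ at
which only $m$ items survive, and give the survivors the estimates $\tau_j(T)$.

Heavy items are never evicted and have exact estimates. A light item is evicted
at time $Q_j=(q_j-w_j)/(\theta-w_j)$. With the odds $r_j=p_j/(1-p_j)$, we have
\begin{equation}\label{eq:Q}
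\Pr[Q_j>t]=\frac{r_j}{r_j+t},\qquad \tau_j(t)=w_j\Big(1+\frac t{r_j}\Big).
\end{equation}

\subsection{Reduction to order statistics}
We will prove the following lemma.

\begin{lemma}\label{lem:order}
Let $Q_1,\dots,Q_N$ be independent with $\Pr[Q_j>t]=r_j/(r_j+t)$, where $r_j>0$,
and let $T_\ell$ be the $\ell$th largest of them. Suppose that
$p_j=r_j/(1+r_j)$ satisfy $\sum_jp_j\le\kappa$ for an integer $\kappa\ge1$. Then
$\E[T_\ell^\nu]\le1$ for all integers $\nu\ge0$ and $\ell$ with
$\kappa+\nu\le\ell\le N$.
\end{lemma}

First we derive the moment bounds from it. It suffices to consider a monomial
$\prod_{i\in I}\hw_i^{\nu_i}$, where $I$ is a non-empty set of light items,
$\nu_i\ge1$ and $\sum_i\nu_i\le d$. Let $\kappa=k-h\ge1$ be the sum of the $p_j$
over the light items. The sample has $\kappa+d-1$ light items.

Let $T_I$ be the $(\kappa+d-|I|)$th largest $Q_j$ among the light items outside
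$I$. Then $I\subseteq S$ if and only if $Q_i>T_I$ for all $i\in I$, and in that
case $T=T_I$. Conditioning on $T_I$ and using \eqref{eq:Q}, we get
\[
\E\Big[\prod_{i\in I}(\hw_i/w_i)^{\nu_i}\Big]
=\E\Big[\prod_{i\in I}(1+T_I/r_i)^{\nu_i-1}\Big].
\]
When all $\nu_i=1$, this is \eqref{eq:prod}. In general, the product on the
right is a polynomial in $T_I$ with non-negative coefficients and degree at most
$d-|I|$. By Lemma~\ref{lem:order}, its expectation is at most its value at
$T_I=1$. That value is $\prod_ip_i^{1-\nu_i}$, the corresponding moment for
threshold sampling. This proves \eqref{eq:poly}.

\subsection{Proof of Lemma~\ref{lem:order}}
The case $\nu=0$ is trivial, so assume $N>\kappa$. Multiplying all $r_j$ by a
constant multiplies all $T_\ell$ by that constant in distribution. We may
therefore assume $\sum_jp_j=\kappa$. Order the variables so that
$r_1\le\dots\le r_N$.

Let $e_\ell$ be the $\ell$th elementary symmetric polynomial in the $r_j$, with
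$e_{-1}=0$. Superscripts will indicate omitted variables. Summing over the index
$i$ for which $Q_i=T_\ell$, we find that $T_\ell$ has the density
\begin{equation}\label{eq:dens}
f_\ell(t)=\frac{t^{N-\ell}}{\prod_j(r_j+t)}\sum_i\frac{r_ie^i_{\ell-1}}{r_i+t}.
\end{equation}
For $1\le\ell<N$, the ratio $\lambda_i=e^i_\ell/e^i_{\ell-1}$ is non-increasing
in $i$. Indeed,
\[
e^i_\ell e^j_{\ell-1}-e^j_\ell e^i_{\ell-1}
=(r_j-r_i)\big((e^{ij}_{\ell-1})^2-e^{ij}_\ell e^{ij}_{\ell-2}\big),
\]
and the last factor is non-negative by Newton's inequalities.

\paragraph{The first moment}
We show that $\E[T_{\kappa+1}]\le1$. Take $\lambda_i$ with $\ell=\kappa$, and put
\[
\pi_i=\frac{r_ie^i_{\kappa-1}}{e_\kappa},\qquad
u_i=\frac{1-\pi_i}{1-p_i},\qquad
G(t)=\frac{e_\kappa t^{N-\kappa-1}}{\prod_j(r_j+t)} .
\]
We have $\sum_i\pi_i=\kappa$ and $1-\pi_i=e^i_\kappa/e_\kappa$. Thus
\eqref{eq:dens} gives
\begin{align*}
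f_{\kappa+1}(t)&=G(t)\sum_i\frac{r_i(1-\pi_i)}{r_i+t}
=G(t)\sum_i\frac{p_iu_i}{r_i+t},\\
f_\kappa(t)-f_{\kappa+1}(t)&=G(t)\Big(\kappa-\sum_i\frac{r_i}{r_i+t}\Big)
=G(t)(t-1)\sum_i\frac{p_i}{r_i+t}.
\end{align*}
For any constant $\gamma$, it follows that
\begin{equation}\label{eq:cert}
\gamma(f_\kappa-f_{\kappa+1})-(t-1)f_{\kappa+1}
=G(t)\sum_ip_i(1-p_i)(\gamma-u_i)\Big(t-1-\frac{(t-1)^2}{r_i+t}\Big).
\end{equation}
The left side integrates to $1-\E[T_{\kappa+1}]$. We will choose $\gamma$ to
make the right side non-negative.

We use a simple rule. If a sequence sums to zero, and its negative terms precede
its positive terms, then its inner product with any non-decreasing sequence is
non-negative.

From $e_\kappa=e^i_\kappa+r_ie^i_{\kappa-1}$ we get
$1/u_i=1+p_i(1/\lambda_i-1)$. If $u_i<1$, then $\lambda_i<1$, and so
$u_j\le u_i$ for all $j>i$. Hence for any $\gamma\le1$, the negative terms of
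the sequence $\gamma-u_i$ precede its positive terms. Now
$\sum_i(1-p_i)(1-u_i)=\sum_i(\pi_i-p_i)=0$, so the rule gives
$\sum_ip_i(1-p_i)(1-u_i)\ge0$. This means that
\[
\gamma=\frac{\sum_ip_i(1-p_i)u_i}{\sum_ip_i(1-p_i)}\le1 .
\]
With this $\gamma$, the rule applies to the sequence $p_i(1-p_i)(\gamma-u_i)$.
The last factor in \eqref{eq:cert} is non-decreasing in $i$ for every $t>0$. So
\eqref{eq:cert} is non-negative, as desired.

\paragraph{Higher moments}
By \eqref{eq:dens}, $tf_{\ell+1}(t)=R(t)f_\ell(t)$, where $R(t)$ is the average
of the $\lambda_i$ with weights $r_ie^i_{\ell-1}/(r_i+t)$. Passing from $t$ to
$t'>t$ multiplies these weights by $(r_i+t)/(r_i+t')$, which is non-decreasing
in $i$. Since the $\lambda_i$ are non-increasing, $R$ is non-increasing.
Chebyshev's association inequality now gives, for $\nu\ge1$,
\[
\E[T_{\ell+1}^\nu]=\E[T_\ell^{\nu-1}R(T_\ell)]
\le\E[T_\ell^{\nu-1}]\,\E[R(T_\ell)]=\E[T_\ell^{\nu-1}]\,\E[T_{\ell+1}] .
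\]
If $\ell+1\ge\kappa+\nu$, the first factor is at most $1$ by induction on $\nu$,
and the second is at most $\E[T_{\kappa+1}]\le1$. \qed

\section{Near-optimality of priority sampling}\label{sec:pri}
We now prove the upper bounds in Theorem~\ref{thm:pri}. Assume $n>m$.

\subsection{Losses summed over the items}
\begin{proposition}\label{prop:exact}
Let $f:[0,\infty)\to\mathbb R$ be convex. Among all schemes with individual
thresholds that never sample more than $m$ items, priority sampling of size $m$
minimizes $\sum_i\E[f(\hw_i)]$.
\end{proposition}
\begin{proof}
We may assume $f(0)=0$. With $f'$ the right derivative, the function
$\psi(u)=uf'(u)-f(u)$ is non-negative and non-decreasing. Given $\tau_i$, the
priority $q_i$ has density $w_i/u^2$ on $u>w_i$. So
\[
\E[f(\hw_i)\mid\tau_i]=w_i\frac{f(\tau_i)}{\tau_i}
=f(w_i)+\int_{w_i}^{\tau_i}\psi(u)\frac{w_i}{u^2}\,du
=f(w_i)+\E[\psi(q_i)\one_{i\notin S}\mid\tau_i].
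\]
Summing over the items,
\begin{equation}\label{eq:loss}
\sum_i\E[f(\hw_i)]=\sum_if(w_i)+\E\Big[\sum_{i\notin S}\psi(q_i)\Big].
\end{equation}
For every outcome, the last sum is minimized by keeping the $m$ highest
priorities.
\end{proof}

The reservoir scheme has individual thresholds. To see this, let $\tau_i^*$ be
the final threshold of item $i$ when the scheme is run with $q_i$ replaced by
$\infty$. It does not depend on $\alpha_i$. It is finite, since every race has
at least two positive rates. This run agrees with the real run until $i$ is
discarded, and thresholds only rise. So $i$ is in the final sample exactly when
$q_i>\tau_i^*$, and then $\hw_i=\tau_i^*$.

Proposition~\ref{prop:exact} and \eqref{eq:item} therefore give
\[
\sum_i\E[(\hw_i^{\PRI})^\nu]\le\sum_iw_i^\nu p_i^{1-\nu}\qquad(1\le\nu\le d).
\]
It remains to recall why the right side is optimal. If an unbiased scheme
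samples $i$ with probability $\pi_i$, then H\"older's inequality gives
$\E[|\hw_i|^\nu]\ge w_i^\nu\pi_i^{1-\nu}$. The function
$\pi\mapsto w_i^\nu\pi^{1-\nu}+(\nu-1)\theta^\nu\pi$ attains its minimum over
$(0,1]$ at $p_i$. Summing over $i$, and using $\sum_i\pi_i\le k=\sum_ip_i$,
proves Theorem~\ref{thm:pri}(a).

\subsection{Symmetric polynomials}
Fix $\phi$ as in Theorem~\ref{thm:pri}(b). We will show that priority sampling
does at least as well on $\phi$ as the scheme of Section~\ref{sec:mixed}.

Let $\delta_j$ be the $j$th unit vector. For a function $F$ on $[0,\infty)^n$
and a point with $x_j>0$, put
\[
L_jF(x)=x_j\,\partial_jF(x)-F(x)+F(x-x_j\delta_j).
\]
Suppose that the thresholds start at the weights and follow deterministic,
continuous, piecewise linear, non-decreasing paths $\tau_j(t)$. Let $Z_j(t)$ be
$\tau_j(t)$ if $q_j>\tau_j(t)$, and $0$ otherwise. A surviving coordinate grows
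at the relative rate $\frac d{dt}\log\tau_j(t)$, and is evicted at this same
rate. Let $t_1\le t_2$ be bounded stopping times, and let $F$ be continuously
differentiable in the positive coordinates of the states visited before $t_2$.
Then Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
\E[F(Z(t_2))-F(Z(t_1))]=\E\Big[\sum_{(j,t)}L_jF(Z(t-))\Big],
\end{equation}
where the sum is over the evictions of items $j$ at times $t\in(t_1,t_2]$.
Indeed, both sides equal the expected integral over $(t_1,t_2]$ of
$\sum_jL_jF(Z(t))\frac d{dt}\log\tau_j(t)$, summed over the survivors.

Let $V(x)$ be the expectation of $\phi$ under priority sampling of size $m$ from
the weights $x$. If $x$ has at most $m$ positive coordinates, then
$V(x)=\phi(x)$. The $(m+1)$th highest priority is at most $\max_jx_j$ divided by
the $(m+1)$th smallest $\alpha_j$. The latter is below $\varepsilon$ with
probability $O(\varepsilon^{m+1})$, and $d\le m$. So that priority has a finite
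$d$th moment, and $V(x)=O((1+\max_jx_j)^d)$.

\begin{lemma}\label{lem:sub}
If $x$ has more than $m$ positive coordinates, then $V$ is continuously
differentiable in them, and $L_iV(x)\ge0$ whenever $x_i>0$.
\end{lemma}
\begin{proof}
Let $\sigma$ and $\sigma'$ be the $m$th and $(m+1)$th highest priorities of the
items other than $i$, with $\sigma'=0$ if only $m$ of them have positive weight.
Define $Z(t)$ from these items with $\tau_j(t)=\max\{x_j,t\}$, and put $Z_i=0$.
Write $\vee$ and $\wedge$ for maximum and minimum.

If $q_i>\sigma$, the vector of estimates is $Z(\sigma)+(x_i\vee\sigma)\delta_i$.
Otherwise it is $Z(q_i\vee\sigma')$. Integrating over $q_i$ gives
\[
\frac{V(x)}{x_i}=\E\Big[\frac{\phi(Z(\sigma)+(x_i\vee\sigma)\delta_i)}{x_i\vee\sigma}
+\int_{x_i}^{x_i\vee\sigma}\phi(Z(q\vee\sigma'))\,\frac{dq}{q^2}\Big].
\]
The expression inside is locally Lipschitz in $x_i$, with the integrable
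constant $O((1+\sigma')^d)$. So we may differentiate under the expectation, and
the derivative is continuous by dominated convergence.

We have $x_i\partial_iV-V=x_i^2\partial_i(V/x_i)$ and
$V(x-x_i\delta_i)=\E[\phi(Z(\sigma'))]$. Considering separately $x_i<\sigma'$,
$\sigma'<x_i<\sigma$ and $\sigma<x_i$, we obtain
\[
L_iV(x)=\E\big[\one_{\sigma<x_i}L_i\phi(Z(\sigma)+x_i\delta_i)\big]
-\E\big[\phi(Z(\sigma\wedge x_i))-\phi(Z(\sigma'\wedge x_i))\big].
\]
Apply \eqref{eq:dynkin} to the second expectation. The only possible eviction is
that of the item $j$ with priority $\sigma$, and it occurs when $\sigma<x_i$. It
contributes $L_j\phi(Z(\sigma)+\sigma\delta_j)$. By the symmetry of $\phi$, this
equals $L_i\phi(Z(\sigma)+\sigma\delta_i)$. Finally,
$L_i\phi(Z(\sigma)+u\delta_i)$ is non-decreasing in $u$, since its derivative is
$u\,\partial_i^2\phi\ge0$. So the second expectation is at most the first.
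\end{proof}

Now apply \eqref{eq:dynkin} to $F=V$ along the paths \eqref{eq:line}, from time
$0$ to time $T\wedge t$. Lemma~\ref{lem:sub} gives
$V(w)\le\E[V(Z(T\wedge t))]$. On the event $T\le t$, we have
$V(Z(T))=\phi(Z(T))$. The event $T>t$ requires $\kappa+d$ light items to survive
until time $t$, so it has probability $O(t^{-\kappa-d})$ by \eqref{eq:Q}. On
that event $V(Z(t))=O(t^d)$. Letting $t\to\infty$, and using the result of
Section~\ref{sec:mixed}, we conclude that
\[
\E[\phi(\hw^{\PRI})]=V(w)\le\E[\phi(Z(T))]\le\E[\phi(\hw^{\THR})].
\]
This proves Theorem~\ref{thm:pri}(b).

\section{Lower bounds from some simple cases}\label{sec:simple}
\subsection{Large and small weights}
Take $k-1$ items of weight $M\ge d$, and $d$ items of weight $1$. Then
$\theta=d$, and the large items are heavy.

\paragraph{Arbitrary schemes}
By \eqref{eq:item} with $\nu=2$, the large items have variance zero, so they are
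always sampled. By \eqref{eq:prod}, the $d$ unit items are sampled together with
positive probability. Hence $k+d-1$ samples are necessary in
Theorem~\ref{thm:main}, and likewise in Theorem~\ref{thm:mixed}. The same
argument with $d+1$ unit items and $M\ge d+1$ shows that, with $k+d-1$ samples,
\eqref{eq:prod} cannot be extended to $|I|=d+1$.

\paragraph{Priority sampling}
A priority sample of size $k+d-2$ drops only the lowest priority $q_{\min}$, and
$\Pr[q_{\min}>t]=t^{-d}$ for $1\le t\le M$. By \eqref{eq:loss},
\[
\sum_i\E[(\hw_i^{\PRI})^d]-\sum_iw_i^d=(d-1)\,\E[q_{\min}^d]\ge d(d-1)\ln M .
\]
For threshold sampling, the same difference is $d^d-d$, whatever the value of
$M$. Taking $M$ large proves the last statement of Theorem~\ref{thm:pri}.

\subsection{Differences of subsets}
For the variance bound \eqref{eq:signed}, the extra sample is needed on every
non-trivial input.

\begin{proposition}
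For any weights with $n>k$, no unbiased scheme that always takes at most $k$
samples satisfies \eqref{eq:signed}.
\end{proposition}
\begin{proof}
Suppose that one does, and samples $i$ with probability $\pi_i$. By
Cauchy--Schwarz, $w_i^2\le\pi_i\E[\hw_i^2]\le\pi_iw_i^2/p_i$. Since
$\sum_i\pi_i\le k=\sum_ip_i$, equality holds throughout. So $|S|=k$, each
sampled item has estimate $b_i$, and all item variances equal those of threshold
sampling. The difference of the two covariance matrices is then positive
semidefinite with zero diagonal, hence zero. But $\sum_i\hw_i/b_i=k$ is
constant, whereas under threshold sampling this sum has variance
$\sum_ip_i(1-p_i)>0$.
\end{proof}

\paragraph{VarOpt}
A bounded number of extra samples does not help the reservoir version of VarOpt.
Give it $K\ge k$ samples. Feed it $K$ unit items, followed by items of weight
$\varepsilon$ with total weight $K/2$, and estimate the difference between the
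two groups. Each arrival evicts at most one item, and each stored item is
evicted with the same deterministic probability $O(\varepsilon)$. So as
$\varepsilon\to0$, the estimates of the unit items become uncorrelated, each
with variance $1/2$. The total is estimated exactly, so the variance of the
difference tends to $2K$.

For threshold sampling we have $\theta=3K/(2k)$, and the variance tends to
$K(\theta-1)+K\theta/2=9K^2/(4k)-K$. This is smaller than $2K$ whenever
$K<4k/3$.

\section{Sampling from a stream}\label{sec:stream}
We count arithmetic operations on reals, including exponentials and logarithms.

\subsection{Reservoir sampling}
As in \cite{DLT07}, we maintain $\theta$ from the total weight of the light
items and a priority queue of the heavy items, ordered by weight. The heavy
items are all in $S$. So the scheme of Theorem~\ref{thm:main} needs $O(m)$
words, and holds an $(m+1)$th record only while processing an arrival.

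We also maintain the sum of the thresholds of the light items in $S$. Then
$\bar z$ can be computed by inspecting only the items that turn light, and each
item turns light at most once. Thus a rejected item costs $O(\log m)$ amortized
time. A race costs $O(m)$ time.

\subsection{Relaxed reservoir sampling}
The order of the $Q_j$ in Section~\ref{sec:mixed} changes with $\theta$, so we
must keep some spare items. Put $Q_j=\infty$ for heavy items. The sample and its
estimates are determined by $\theta$ and the $m+1$ items with the largest $Q_j$.

Let $g_j=q_j-w_j$. We discard item $j$ as soon as $w_j\le\theta/2$ and at least
$m+1$ buffered items $\ell$ have $g_\ell>2g_j$. This is safe, since for every
later threshold $\theta'\ge\theta$,
\[
Q_j\le2g_j/\theta'<g_\ell/\theta'\le Q_\ell .
\]
The $m+1$ items with the largest $g_\ell$ are never discarded, so the rule would
be the same if $\ell$ ranged over all items seen.

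At most $2k$ items have $w_j>\theta/2$, since each of them has $p_j>1/2$. Any
other buffered item has $g_j\ge G_j/2$, where $G_j$ is the $(m+1)$th largest
$g_\ell$ with $\ell\ne j$ (or $0$ if there is none). Now $G_j$ is independent of
$g_j$, and $\Pr[g_j>t]=w_j/(w_j+t)$. Hence
\[
\sum_j\Pr[g_j\ge G_j/2]\le2\sum_j\Pr[g_j>G_j]\le2(m+1).
\]
The expected size of the buffer is therefore at most $2k+2(m+1)=4k+2d$. This
completes the proof of Theorem~\ref{thm:mixed}.

\section{Conclusions}\label{sec:concl}
With $d-1$ extra samples, and no fewer, a reservoir can combine the product
formula up to order $d$ with the moment bounds of threshold sampling for every
item. The same number of extra samples makes priority sampling optimal for the
sum of $d$th moments.

For $d=2$, the reservoir scheme already satisfies all the moment bounds of
Theorem~\ref{thm:mixed}. For $d\ge3$, we have proved the mixed moment bounds
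only with the larger buffer. We do not know whether they can be achieved while
holding just $k+d-1$ records.

\end{document}
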